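\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\oP}{\overline{\mathbb{P}}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp mixing rates for the Airy$_1$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cA=(\cA(t))_{t\in\bbR}$ be the Airy$_1$ process, and let $\alpha(u)$ and $\beta(u)$ be the strong mixing and absolute regularity coefficients between its restrictions to $(-\infty,0]$ and $[u,+\infty)$. We prove that both coefficients are equal to
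\[
\exp\Big(-\frac43u^3+\frac{8\sqrt2}{3}u^{3/2}+O(u^{3/4})\Big),\qquad u\to+\infty.
\]
The same expansion holds for $\Cov[\cA(0),\cA(u)]$, whose leading term was found by Basu, Busani and Ferrari. It also holds for the limiting probability that two point-to-line geodesics meet in Poissonian last passage percolation.

As an application, we obtain a central limit theorem for measurable local functions of the process.
\end{abstract}

\section{Introduction}

The Airy processes describe the large time fluctuations of growing interfaces in the Kardar--Parisi--Zhang universality class. The limit depends on the initial shape. An interface grown from a point leads to the Airy$_2$ process of Pr\"ahofer and Spohn \cite{PS02}. A flat interface leads to the Airy$_1$ process $\cA$ of Sasamoto \cite{S05} and Borodin, Ferrari, Pr\"ahofer and Sasamoto \cite{BFPS07}. Both processes are stationary, and their finite dimensional distributions are Fredholm determinants.

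The two processes decorrelate at very different speeds. The covariance of the Airy$_2$ process decays like $u^{-2}$, see Widom \cite{W04} and Adler and van Moerbeke \cite{AvM05}. For the Airy$_1$ process, the numerical work of Bornemann, Ferrari and Pr\"ahofer \cite{BFP08} indicated a superexponential decay. This was confirmed by Basu, Busani and Ferrari \cite{BBF23}, who proved that for large $u$,
\begin{equation}\label{eq:BBF}
e^{-\frac43u^3-Cu\log u}\ \leq\ \Cov[\cA(0),\cA(u)]\ \leq\ e^{-\frac43u^3+Cu^2}.
\end{equation}
Pu \cite{P23} then established ergodicity and a central limit theorem for spatial averages.

The covariance concerns only two values of the process. We ask here at which rate the whole past $(\cA(t))_{t\leq0}$ and the whole future $(\cA(t))_{t\geq u}$ become independent in total variation. There is a standard way to get some rate: represent $\cA$ as a limit of last passage times, and confine the optimal paths of the past and of the future to disjoint half-planes. This fails as soon as one path crosses the dividing line, and gives the constant $2/3$ in front of $u^3$. We show that the true constant is $4/3$, and we also find the second term of the exponent. This term is positive and of order $u^{3/2}$. It is the same for the covariance, so that both bounds in \eqref{eq:BBF} are improved.

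For the upper bound, we control the absolute regularity coefficient by the probability that the optimal paths on the two sides reach each other. Dombry and Eyi-Minko \cite{DEM12} proved a bound of this kind for max-infinitely divisible fields, where a maximum is attained by a single Poisson point. For paths, we obtain it from a double telescoping sum. The rest of the proof follows the division of \cite{BBF23}: geodesics and disjoint occurrence for the upper bound, and the leading trace in a Fredholm determinant, together with positive association, for the lower bound. The additional difficulty is that the dependence is strongest far in the lower tail, near the level $-\sqrt{2u}$. In the upper bound we separate this lower tail event from the existence of long heavy paths by Harris' inequality. In the lower bound the resolvents at that level are very large, and we handle them through the Marchenko equation of inverse scattering, as in Dyson \cite{D76}.

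Section 2 contains the definitions and statements, and Section 3 the proofs. The known results that we use and one technical proof are collected in the Appendix.

\section{Framework and results}

Throughout, $C$ and $c$ are positive absolute constants whose values may change from line to line. We normalize the Airy$_1$ process as in \cite{BFPS07}, so that
\[
F(m):=\bbP[\cA(0)\leq m]=F_1(2m),
\]
where $F_1$ is the GOE Tracy--Widom distribution function. Its two-point distributions are recalled in Section \ref{sec:lower}.

For random elements $X$ and $Y$, let $\widetilde Y$ be a copy of $Y$ independent of $X$, and set
\begin{align*}
\alpha(X,Y)&=\sup_{A,B}\big|\bbP[X\in A,\ Y\in B]-\bbP[X\in A]\,\bbP[Y\in B]\big|,\\
\beta(X,Y)&=\sup_{E}\big|\bbP[(X,Y)\in E]-\bbP[(X,\widetilde Y)\in E]\big|,
\end{align*}
the suprema being over measurable sets. These are the strong mixing and absolute regularity coefficients, see Bradley \cite{B05}. Clearly $\alpha\leq\beta$. We write $\alpha(u)$ and $\beta(u)$ when $X=(\cA(t))_{t\leq0}$ and $Y=(\cA(t))_{t\geq u}$. All our estimates are expressed in terms of
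\[
\rho(u)=\exp\Big(-\frac43u^3+\frac{8\sqrt2}{3}u^{3/2}\Big).
\]

\begin{theo}\label{theo1}
For all sufficiently large $u$,
\[
e^{-Cu^{3/4}}\rho(u)\leq\alpha(\cA(0),\cA(u))\leq\alpha(u)\leq\beta(u)\leq u^C\rho(u).
\]
\end{theo}

At this precision, two half-lines are therefore no more dependent than their endpoints. The covariance has the same behaviour.

\begin{theo}\label{theo2}
For all sufficiently large $u$,
\[
e^{-Cu^{3/4}}\rho(u)\leq\Cov[\cA(0),\cA(u)]\leq u^C\rho(u).
\]
\end{theo}

We next give a geometric meaning to $\rho(u)$. We use Poissonian last passage percolation, also known as the polynuclear growth model, written in scaled coordinates. For a real parameter $n\geq1$, let $\Phi$ be a Poisson process on $\bbR^2$ with intensity $2n^{5/3}$. The first coordinate is space and the second is time. A \emph{path} is an $n^{1/3}$-Lipschitz function $\gamma:[s,t]\to\bbR$. It goes from $(\gamma(s),s)$ to $(\gamma(t),t)$ and has weight
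\[
w(\gamma)=n^{-1/3}\Big(\#\{r\in(s,t];\ (\gamma(r),r)\in\Phi\}-2n(t-s)\Big).
\]
Weights are additive under concatenation. Let $G(p,p')$ be the maximal weight of a path from $p$ to $p'$. For $t\geq0$, let $H(y,t)$ be the maximal weight of a path that starts anywhere at time $0$ and ends at $(y,t)$. We write $H(y)=H(y,1)$, and a path achieving $H(y)$ is called a \emph{geodesic to $y$}. The dependence on $n$ is omitted from the notation. Borodin, Ferrari and Sasamoto \cite{BFS08} proved that, in the sense of finite dimensional distributions,
\begin{equation}\label{eq:png}
(H(y))_{y\in\bbR}\Longrightarrow\big(2^{1/3}\cA(2^{-2/3}y)\big)_{y\in\bbR}\quad\mbox{as }n\to\infty.
\end{equation}

\begin{theo}\label{theo3}
Let $M$ be the event that some geodesic to $0$ and some geodesic to $2^{2/3}u$ have a common point. For all sufficiently large $u$,
\[
e^{-Cu^{3/4}}\rho(u)\leq\liminf_{n\to\infty}\bbP[M]\leq\limsup_{n\to\infty}\bbP[M]\leq u^C\rho(u).
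\]
\end{theo}

\begin{rem}{\rm
A correction of order $3/2$ is known for a single geodesic. By Bothner and Liechty \cite{BL13}, the limit law of its starting point has tail $\exp(-\frac43a^3+\frac83a^{3/2}+O(a^{3/4}))$. Up to the error term, $\rho(u)$ is the square of this tail at the half distance $a=2^{-1/3}u$. We do not determine the terms of order $u^{3/4}$ in Theorems \ref{theo1}--\ref{theo3}.}
\end{rem}

Mixing estimates, unlike covariance estimates, pass to arbitrary measurable functions of the process. The following application thus needs no monotonicity or regularity.

\begin{cor}\label{cor1}
Let $t_1,\ldots,t_p\in\bbR$, let $g:\bbR^p\to\bbR$ be measurable, and set $Z_k=g(\cA(k+t_1),\ldots,\cA(k+t_p))$ for $k\in\bbZ$. Suppose that $\bbE|Z_0|^{2+\varepsilon}<\infty$ for some $\varepsilon>0$. Then $\sigma^2=\sum_{k\in\bbZ}\Cov[Z_0,Z_k]$ converges absolutely and
\[
N^{-1/2}\sum_{k=1}^N(Z_k-\bbE Z_0)\Longrightarrow\cN(0,\sigma^2)\quad\mbox{as }N\to\infty.
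\]
\end{cor}

\section{Proofs}

\subsection{Decoupling of last passage times}

In the sequel $u$ is large, and we put
\[
x=2^{2/3}u,\qquad N=\lceil x^4\rceil,\qquad\delta=x/N,\qquad\vartheta=\exp\Big(\frac{2\sqrt2}{3}x^{3/2}\Big).
\]
Then $x^{-3}/2\leq\delta\leq x^{-3}$ and $\rho(u)=\vartheta^2e^{-x^3/3}$. The limit $n\to\infty$ is always taken with $u$ fixed, and we write $\oP[E]=\limsup_{n\to\infty}\bbP[E]$.

We start with a general lemma. When $X$ and $Y$ are approximated by independent variables, it charges only the events on which both approximations change.

\begin{lem}\label{lem:tele}
Let $X_0,\ldots,X_{N+1}$ and $Y_0,\ldots,Y_{N+1}$ be random vectors. Suppose that $X_0$ and $Y_0$ are constant, and that $X_i$ is independent of $Y_j$ whenever $i+j\leq N$. Put $E_i=\{X_i\neq X_{i-1}\}$ and $E'_j=\{Y_j\neq Y_{j-1}\}$. Then
\[
\beta(X_{N+1},Y_{N+1})\leq2\sum_{\substack{1\leq i,j\leq N+1\\ i+j>N}}\big(\bbP[E_i\cap E'_j]+\bbP[E_i]\,\bbP[E'_j]\big).
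\]
\end{lem}

\begin{proof}
Let $(\widetilde Y_j)$ be a copy of $(Y_j)$ independent of $(X_i)$, let $f$ be an indicator function, and set $c_{i,j}=\bbE f(X_i,Y_j)-\bbE f(X_i,\widetilde Y_j)$. Then $c_{i,j}=0$ if $i=0$, if $j=0$, or if $i+j\leq N$. Hence
\[
c_{N+1,N+1}=\sum_{\substack{1\leq i,j\leq N+1\\ i+j>N}}(c_{i,j}-c_{i-1,j}-c_{i,j-1}+c_{i-1,j-1}).
\]
The variable $f(X_i,Y_j)-f(X_{i-1},Y_j)-f(X_i,Y_{j-1})+f(X_{i-1},Y_{j-1})$ is at most $2$ in absolute value and vanishes outside $E_i\cap E'_j$. The corresponding statement holds for $\widetilde Y$, and the lemma follows.
\end{proof}

For $a\in[0,x]$, consider the events
\begin{align*}
U_a&=\{\mbox{some geodesic to $0$ takes the value $a$}\},\\
V_a&=\{\mbox{some geodesic to $x$ takes the value $x-a$}\}.
\end{align*}
They decrease with $a$, they are certain for $a=0$, and $\bbP[U_a]=\bbP[V_a]$ by reflection. Let $H_-^a$ and $H_+^a$ be defined like $H$, but using only the points of $\Phi$ whose space coordinate is, respectively, smaller than $a$ and larger than $x-a$.

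\begin{lem}\label{lem:loc}
Outside $U_a$, we have $H_-^a(y)=H(y)$ for all $y\leq0$. Outside $V_a$, we have $H_+^a(y)=H(y)$ for all $y\geq x$.
\end{lem}

\begin{proof}
Let $\gamma_0$ be a geodesic to $0$ and $\gamma$ a geodesic to $y\leq0$. Outside $U_a$ we have $\gamma_0<a$. The paths $\min(\gamma,\gamma_0)$ and $\max(\gamma,\gamma_0)$ end at $y$ and $0$, and their weights add up to $w(\gamma)+w(\gamma_0)$. Both are therefore geodesics, and the first one stays below $a$. The second claim is symmetric.
\end{proof}

The theorems will be deduced from the next two propositions. The first one gives the upper bounds.

\begin{prop}\label{prop:upper}
For $u$ large enough and $a,b\in[0,x]$,
\begin{align}
\oP[U_a]&\leq x^C\vartheta\exp(x^3/12-xa^2),\label{eq:one}\\
\oP[M]&\leq x^C\rho(u),\label{eq:meet}\\
\oP[U_a\cap V_b]&\leq x^C\rho(u)\qquad\mbox{if }a+b\geq x-\delta.\label{eq:two}
\end{align}
\end{prop}

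The second one gives the lower bounds. It concerns
\[
\Delta_u(m,m')=\bbP[\cA(0)\leq m,\ \cA(u)\leq m']-F(m)F(m').
\]
Since $H(y)$ is an increasing function of $\Phi$, Harris' inequality (Appendix~\ref{sec:corr}) and \eqref{eq:png} show that $\Delta_u\geq0$.

\begin{prop}\label{prop:lower}
For $u$ large enough, there is an interval $I$ of length at most $1$ such that
\[
\int_I\int_I\Delta_u(m,m')\,dm\,dm'\geq e^{-Cu^{3/4}}\rho(u).
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:upper}}

We will cut geodesics at random points, so we need tail bounds that are uniform in the cutting point. A \emph{cell} is a square $Q=[z,z+\delta]\times[\tau,\tau+\delta]$ with $z\in\delta\bbZ\cap[0,x)$ and $\tau\in\delta\bbZ\cap[0,1)$. There are at most $Cx^7$ cells, and they cover $[0,x]\times[0,1]$. Define
\begin{align*}
S_Q&=\sup\{w(\gamma);\ \gamma\mbox{ goes from time $0$ to a point of }Q\},\\
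W_Q^y&=\sup\{w(\gamma);\ \gamma\mbox{ goes from a point of $Q$ to }(y,1)\},\qquad y\in\{0,x\}.
\end{align*}
These are increasing functions of the restriction of $\Phi$ to a bounded set. We bound their tails by prolonging paths to a fixed point, a device familiar from \cite{BSS14}.

\begin{lem}\label{lem:cell}
For every cell $Q$, every $r\in\bbR$, $\lambda\in[0,2x]$ and $y\in\{0,x\}$,
\begin{align}
\oP[S_Q\geq r]&\leq C\exp\big(-\lambda r+\lambda^3\tau/12\big),\label{eq:S}\\
\oP[W_Q^y\geq r]&\leq C\exp\big(-xr-x(y-z)^2(1+\tau)+x^3(1-\tau)/12\big).\label{eq:W}
\end{align}
\end{lem}

\begin{proof}
Let $\chi$ have either the GUE Tracy--Widom law $F_2$ or the law of $2^{1/3}\cA(0)$. By \eqref{eq:uptail}, $\bbP[\chi\geq s]\leq C\exp(-\frac43s^{3/2})$ for $s\geq0$. Since $\frac43s^{3/2}\geq\mu s-\mu^3/12$ for $\mu\geq0$, we get
\begin{equation}\label{eq:chernoff}
\bbP[T^{1/3}\chi\geq r]\leq C\exp(-\lambda r+\lambda^3T/12),\qquad r\in\bbR,\ \lambda\geq0,\ T>0,
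\end{equation}
the case $r<0$ being trivial.

Next, suppose that $p'-p=(X,T)$ with $|X|\leq2\delta$ and $\delta\leq T\leq3\delta$. Then $X^2/T\leq4\delta$. By \eqref{eq:bdj} and \eqref{eq:theta}, for all $n$ larger than a constant depending only on $x$,
\begin{equation}\label{eq:ext}
\bbP[G(p,p')\geq-5\delta]\geq c_0:=(1-F_2(0))/2.
\end{equation}

A path ending in $Q$ can be prolonged to a point with rational coordinates at an arbitrarily small loss of weight. So $S_Q\geq r$ implies that $H(p)>r-\delta$ for some rational point $p$ of $[z-\delta,z+2\delta]\times[\tau,\tau+2\delta]$. Take finitely many rational points $p_1,\ldots,p_k$ of this rectangle, listed by increasing time. Let $D_l$ be the event that $l$ is the first index with $H(p_l)>r-\delta$, and let $p^+=(z,\tau+3\delta)$. The event $D_l$ depends on $\Phi$ only up to the time of $p_l$, so it is independent of $G(p_l,p^+)$. Since $H(p^+)\geq H(p_l)+G(p_l,p^+)$, \eqref{eq:ext} gives $c_0\sum_l\bbP[D_l]\leq\bbP[H(p^+)\geq r-6\delta]$. Exhausting the rational points, we obtain
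\[
c_0\,\bbP[S_Q\geq r]\leq\bbP[H(p^+)\geq r-6\delta].
\]
By \eqref{eq:png} and scaling, $H(p^+)$ converges in law to $(\tau+3\delta)^{1/3}2^{1/3}\cA(0)$. Now \eqref{eq:S} follows from \eqref{eq:chernoff} and $x^3\delta\leq1$.

The same argument with time reversed and $p^-=(z,\tau-2\delta)$ gives
\[
c_0\,\bbP[W_Q^y\geq r]\leq\bbP[G(p^-,(y,1))\geq r-6\delta].
\]
By \eqref{eq:ptp}, the last passage time on the right converges in law to $T^{1/3}\chi-(y-z)^2/T$, where $T=1-\tau+2\delta$. We apply \eqref{eq:chernoff} with $\lambda=x$ and use $1/T\geq2-T=1+\tau-2\delta$. This proves \eqref{eq:W}.
\end{proof}

We now discard the very large and very small weights. By \eqref{eq:png} and \eqref{eq:lowtail}, $\oP[H(0)\leq m]\leq Ce^{-|m|^3/6}$ for $m\leq0$. The maximum of $xs-s^3/6$ over $s\geq0$ equals $\log\vartheta$, so
\begin{equation}\label{eq:low1}
\oP[H(0)\leq m+2\delta]\leq C\vartheta e^{xm},\qquad m\in\bbR.
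\end{equation}
Let $B$ be the event that $\min(H(0),H(x))<-2x$ or that one of the variables $S_Q$, $W_Q^0$, $W_Q^x$ is at least $2x^2$. The lower tail bound and Lemma \ref{lem:cell} with $\lambda=x$ yield
\begin{equation}\label{eq:bad}
\oP[B]\leq Ce^{-4x^3/3}+Cx^7e^{-2x^3+x^3/12}\leq Ce^{-x^3}.
\end{equation}

Call a pair $(r_0,r_1)$ \emph{admissible} if $r_0,r_1\in\delta\bbZ\cap[-4x^2,2x^2]$ and $r_0+r_1\geq-2x-2\delta$. There are at most $Cx^{10}$ admissible pairs. Suppose that $B$ does not occur, and cut a geodesic to $y\in\{0,x\}$ at a point of a cell. Both pieces have weight less than $2x^2$, and their weights add up to $H(y)\geq-2x$. Rounding the two weights down to $\delta\bbZ$, we therefore get an admissible pair such that $H(y)\leq r_0+r_1+2\delta$.

Below, $\circ$ denotes disjoint occurrence, see Appendix \ref{sec:corr}. All union bounds are over at most $x^C$ events, indexed by a set that does not depend on $n$.

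\begin{proof}[Proof of Equation \eqref{eq:one}]
On $U_a\setminus B$, cut a geodesic to $0$ at a time when it takes the value $a$. The cutting point lies in a cell $Q$ with $|z-a|\leq\delta$, and the two pieces collect disjoint sets of Poisson points. Hence, for some admissible pair, the event
\[
\big(\{S_Q\geq r_0\}\circ\{W_Q^0\geq r_1\}\big)\cap\{H(0)\leq r_0+r_1+2\delta\}
\]
occurs. It is the intersection of an increasing event and a decreasing event. By the Harris and BK inequalities, its probability is at most the product of the three probabilities. Lemma \ref{lem:cell} with $\lambda=x$ gives
\begin{equation}\label{eq:arm}
\oP[S_Q\geq r_0]\,\oP[W_Q^0\geq r_1]\leq C\exp\big(-x(r_0+r_1)+x^3/12-xa^2\big).
\end{equation}
After multiplication by \eqref{eq:low1}, the bound becomes $C\vartheta\ex(x^3/12-xa^2)$. We sum over $Q$ and $(r_0,r_1)$ and add \eqref{eq:bad}, which is of smaller order since $a\leq x$.
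\end{proof}

For the two remaining estimates we need a joint version of \eqref{eq:low1}. The variables $H_-^{x/2}(0)$ and $H_+^{x/2}(x)$ are independent, and they are at most $H(0)$ and $H(x)$ respectively. By Lemma \ref{lem:loc},
\[
\bbP[H(0)\leq m_1,\ H(x)\leq m_2]\leq\prod_{i=1}^2\big(\bbP[H(0)\leq m_i]+\bbP[U_{x/2}]\big).
\]
By \eqref{eq:one}, $\oP[U_{x/2}]\leq x^C\vartheta e^{-x^3/6}$, which is less than $e^{xm}$ when $m\geq-2x-2\delta$. Thus, for $m_1,m_2\geq-2x-2\delta$,
\begin{equation}\label{eq:low2}
\oP[H(0)\leq m_1+2\delta,\ H(x)\leq m_2+2\delta]\leq C\vartheta^2e^{x(m_1+m_2)}.
\end{equation}

\begin{proof}[Proof of Equation \eqref{eq:meet}]
By \eqref{eq:one} and \eqref{eq:bad}, $\oP[B\cup U_x\cup V_x]\leq\rho(u)$. On $M\setminus(B\cup U_x\cup V_x)$, take two geodesics that meet and consider their last common point $p$. Its space coordinate belongs to $(0,x)$, so $p$ lies in a cell $Q$. The two pieces before $p$ both have weight $H(p)$, and we keep one of them. This piece and the two pieces after $p$ collect pairwise disjoint sets of Poisson points. So there are admissible pairs $(r_0,r_1)$ and $(r_0,r_2)$ such that, with $m_i=r_0+r_i$, both
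\[
\{S_Q\geq r_0\}\circ\{W_Q^0\geq r_1\}\circ\{W_Q^x\geq r_2\}
\]
and the event in \eqref{eq:low2} occur. We apply the BK inequality and Lemma \ref{lem:cell}, now with $\lambda=2x$. Since $z^2+(x-z)^2\geq x^2/2$, the displayed event has $\oP$-probability at most
\[
C\exp\Big(-x(m_1+m_2)+x^3\Big[\frac{2\tau}{3}-\frac{1+\tau}{2}+\frac{1-\tau}{6}\Big]\Big)=Ce^{-x(m_1+m_2)-x^3/3}.
\]
By Harris' inequality and \eqref{eq:low2}, each choice of $Q,r_0,r_1,r_2$ contributes at most $C\vartheta^2e^{-x^3/3}=C\rho(u)$.
\end{proof}

\begin{proof}[Proof of Equation \eqref{eq:two}]
In view of \eqref{eq:meet} and \eqref{eq:bad}, it is enough to consider $(U_a\cap V_b)\setminus(M\cup B)$. On this event there are disjoint geodesics to $0$ and $x$ that take the values $a$ and $x-b$ respectively. Cut them at these values, in cells $Q$ and $Q'$. We get admissible pairs $(r_0,r_1)$ and $(r'_0,r'_1)$, with sums $m_1$ and $m_2$, such that both
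\[
\{S_Q\geq r_0\}\circ\{W_Q^0\geq r_1\}\circ\{S_{Q'}\geq r'_0\}\circ\{W_{Q'}^x\geq r'_1\}
\]
and the event in \eqref{eq:low2} occur. We use the Harris and BK inequalities, \eqref{eq:low2}, and \eqref{eq:arm} together with its analogue for $W^x_{Q'}$. Each choice of cells and pairs contributes at most $C\vartheta^2\exp(x^3/6-x(a^2+b^2))$. This is at most $C\rho(u)$, because $a^2+b^2\geq x^2/2-x\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}\label{sec:lower}

For $v\in\bbR$ and any $\sigma>-v$, the contour integral for the Airy function gives
\begin{equation}\label{eq:contour}
a_v(s):=\Ai(s+v^2)\,e^{vs+2v^3/3}=\frac1{2\pi i}\int_{\re\lambda=\sigma}e^{\lambda^3/3+v\lambda^2-s\lambda}\,d\lambda.
\end{equation}
Consider the kernels $K(s,s')=\Ai(s+s')$ and
\[
L^+(s,s')=a_u(s+s')-\frac{e^{-(s-s')^2/(4u)}}{\sqrt{4\pi u}},\qquad L^-(s,s')=a_{-u}(s+s').
\]
By \cite{BFPS07}, the two-point distribution is given by the Fredholm series
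\begin{equation}\label{eq:fred}
\bbP[\cA(0)\leq m,\ \cA(u)\leq m']=\det\left(\mathrm{Id}-\begin{pmatrix}K&L^+\\ L^-&K\end{pmatrix}\right)
\end{equation}
on $L^2(m,\infty)\oplus L^2(m',\infty)$. Moreover $F(m)=\det(\mathrm{Id}-K_m)$, where $K_m$ is the operator with kernel $K$ on $L^2(m,\infty)$, see \cite{FS05}.

We use \eqref{eq:contour} with $\sigma=0$ for $L^+$ and with $\sigma=2u$ for $L^-$:
\begin{align}
L^+(s,s')&=\frac1{2\pi}\int_\bbR e^{-uk^2}\big(e^{-ik^3/3-ik(s+s')}-e^{-ik(s-s')}\big)\,dk,\label{eq:Lp}\\
L^-(s,s')&=\frac{e^{-4u^3/3}}{2\pi}\int_\bbR e^{-uk^2-ik^3/3}\,e^{-(2u+ik)(s+s')}\,dk.\label{eq:Lm}
\end{align}
By \eqref{eq:Lp} and Plancherel's theorem, $\|L^+\|\leq2$ on $L^2(\bbR)$. Formula \eqref{eq:Lm} writes $L^-:L^2(m,\infty)\to L^2(m',\infty)$ as an integral of rank one operators, so its trace norm satisfies
\begin{equation}\label{eq:trnorm}
\|L^-\|_1\leq e^{-4u^3/3-2u(m+m')}.
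\end{equation}
In the same way, \eqref{eq:contour} with $v=0$ and $\sigma=1$ shows that $K_m$ is trace class. Since $F(m)>0$, the inverse $R_m=(\mathrm{Id}-K_m)^{-1}$ exists. When $R_m$ is applied to a function on $\bbR$, we first restrict the function to $(m,\infty)$, and we extend the result by zero. Define
\[
\Theta(m,m')=-\Tr(R_mL^+R_{m'}L^-).
\]

\begin{lem}\label{lem:trace}
For $u$ large enough and $m,m'\in[-2\sqrt u,0]$,
\[
\Big|\frac{\Delta_u(m,m')}{F(m)F(m')}-\Theta(m,m')\Big|\leq e^{-2u^3}.
\]
\end{lem}

\begin{proof}
Put $Z=R_mL^+R_{m'}L^-$. We first check that \eqref{eq:fred} equals $F(m)F(m')\det(\mathrm{Id}-Z)$. If the half-lines are cut at a large finite level, all kernels are smooth on compact intervals, hence trace class, and this is the Schur complement formula. Let the level tend to infinity. The factorized expression converges, because the truncations of $K$ and $L^-$ converge in trace norm and those of $L^+$ converge strongly. The Fredholm series converges by dominated convergence and Hadamard's inequality: after conjugating the second component by $e^s$, every entry of the matrix kernel is $O(e^{-(s+s')/2})$.

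The operator $K_m$ is self-adjoint, and it is a contraction because the Fourier transform of $\Ai$ has modulus one. Let $(\mu_j)$ be its eigenvalues. Then
\[
\frac1{1-\mu_i}=\frac1{F(m)}\prod_{j\neq i}(1-\mu_j)\leq\frac{\exp(1-\Tr K_m)}{F(m)}.
\]
The trace $\Tr K_m=\int_m^\infty\Ai(2s)\,ds$ is bounded in $m$. Hence $\|R_m\|\leq C/F(m)\leq e^{Cu^{3/2}}$ by \eqref{eq:lowtail}. With \eqref{eq:trnorm}, this gives $\|Z\|_1\leq\exp(-\frac43u^3+Cu^{3/2})$. It remains to use $|\det(\mathrm{Id}-Z)-1+\Tr Z|\leq\|Z\|_1^2$, which holds for $\|Z\|_1\leq1$.
\end{proof}

To bound $|\Theta|$ from below we must rule out cancellations in the trace. We do so by factorizing its mixed derivative. Let $\kappa(m,\cdot)=R_m\Ai(m+\cdot)$, and consider the finite real measure $\nu_m$ and its Laplace transform,
\[
\nu_m(f)=f(m)+\int_m^\infty\kappa(m,s)f(s)\,ds,\qquad\varphi_\lambda(m)=\nu_m(e_\lambda),
\]
where $e_\lambda(s)=e^{-\lambda s}$ and $\re\lambda\geq0$. We write $\langle f,g\rangle=\int fg$, without complex conjugation. The following lemma is classical in inverse scattering, see \cite{D76}. A proof is given in Appendix \ref{sec:march}.

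\begin{lem}\label{lem:march}
Let $\mathcal V=-2(\log F)''$.
\begin{itemize}
\item[i)] If $f$ and $g$ are continuous and square integrable at $+\infty$, then
\[
\frac{d}{dm}\langle f,R_mg\rangle=-\nu_m(f)\,\nu_m(g).
\]
\item[ii)] We have $\varphi_\lambda''=(\lambda^2+\mathcal V)\varphi_\lambda$. As $m\to+\infty$, the function $j_\lambda(m)=e^{\lambda m}\varphi_\lambda(m)$ tends to $1$ and its derivative tends to $0$. Moreover $|\varphi_\lambda(0)|\leq C$ and $|\varphi_\lambda'(0)|\leq C(1+|\lambda|)$.
\end{itemize}
\end{lem}

The only properties of the potential that we need are the following, see Appendix \ref{sec:known}:
\begin{equation}\label{eq:V}
\mathcal V\geq0,\qquad\int_0^\infty\mathcal V<\infty,\qquad\mathcal V(m)\leq C(1+|m|)\quad\mbox{for }m\leq0.
\end{equation}

Define
\[
J^+(m,m')=-(\nu_m\otimes\nu_{m'})(L^+),\qquad J^-(m,m')=(\nu_m\otimes\nu_{m'})(L^-).
\]
We claim that for $m_1<m_2$ and $m'_1<m'_2$,
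\begin{equation}\label{eq:rect}
\sum_{i,l=1}^2(-1)^{i+l}\,\Theta(m_i,m'_l)=\int_{m_1}^{m_2}\int_{m'_1}^{m'_2}J^+(m,m')J^-(m,m')\,dm'\,dm.
\end{equation}
Indeed, put $P=R_{m_1}-R_{m_2}$ and $P'=R_{m'_1}-R_{m'_2}$. By \eqref{eq:Lm}, the left hand side is
\[
-\frac{e^{-4u^3/3}}{2\pi}\int_\bbR e^{-uk^2-ik^3/3}\,\langle e_\lambda,PL^+P'e_\lambda\rangle\,dk,\qquad\lambda=2u+ik.
\]
Lemma \ref{lem:march} i), applied first to $P$ and then to $(L^+P'e_\lambda)(s)=\langle L^+(s,\cdot),P'e_\lambda\rangle$, gives
\[
-\langle e_\lambda,PL^+P'e_\lambda\rangle=\int_{m_1}^{m_2}\int_{m'_1}^{m'_2}J^+(m,m')\,\varphi_\lambda(m)\varphi_\lambda(m')\,dm'\,dm.
\]
Integrating in $k$ and using \eqref{eq:Lm} again, we obtain \eqref{eq:rect}. We now bound the two factors separately.

\begin{lem}\label{lem:Jm}
For $u$ large enough and $m,m'\in[-2\sqrt u,0]$,
\[
J^-(m,m')\geq c\,u^{-1/2}\,e^{-4u^3/3-2u(m+m')}.
\]
\end{lem}

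\begin{proof}
By Lemma \ref{lem:march} ii), for $\re\lambda>0$,
\[
j_\lambda(m)=1+\int_m^\infty\frac{1-e^{-2\lambda(t-m)}}{2\lambda}\,\mathcal V(t)\,j_\lambda(t)\,dt.
\]
Iterating this Volterra equation and using $\mathcal V\geq0$, we see that $j_{2u}\geq1$ and $|j_\lambda(m)|\leq\exp(|\lambda|^{-1}\int_m^\infty\mathcal V)$. By \eqref{eq:V}, $\int_m^\infty\mathcal V\leq Cu$. So $\lambda\mapsto j_\lambda(m)$ is analytic and bounded by $C$ on $\{\re\lambda\geq u\}$. Cauchy's estimate gives $|j_{2u+ik}(m)-j_{2u}(m)|\leq C|k|/u$. Therefore, by \eqref{eq:Lm},
\begin{align*}
&e^{4u^3/3+2u(m+m')}J^-(m,m')\\
&\quad=\frac1{2\pi}\int_\bbR e^{-uk^2-ik(m+m')}\Big(j_{2u}(m)j_{2u}(m')+O\big(|k|/u+|k|^3\big)\Big)\,dk\\
&\quad=\frac1{\sqrt{4\pi u}}\Big(j_{2u}(m)j_{2u}(m')\,e^{-(m+m')^2/(4u)}+O(u^{-3/2})\Big).
\end{align*}
The lemma follows since $(m+m')^2\leq16u$.
\end{proof}

\begin{lem}\label{lem:Jp}
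Let $m_*=-\sqrt{2u}$. For $u$ large enough, there is an interval $I\subset[m_*,m_*+2/u]$, of length at least $e^{-Cu^{3/4}}$, such that $J^+\geq e^{-Cu^{3/4}}$ on $I\times I$.
\end{lem}

\begin{proof}
For $k\in\bbR$, write $\zeta_k=e^{-ik^3/6}\varphi_{ik}=\xi_k+i\psi_k$ with $\xi_k,\psi_k$ real. Since $\nu_m$ is real, \eqref{eq:Lp} gives
\begin{align*}
J^+(m,m')&=-\frac1{2\pi}\int_\bbR e^{-uk^2}\zeta_k(m)\big(\zeta_k(m')-\overline{\zeta_k(m')}\big)\,dk\\
&=\frac1\pi\int_\bbR e^{-uk^2}\psi_k(m)\psi_k(m')\,dk,
\end{align*}
where we took real parts in the second step. Thus $J^+(m,m')$ is the scalar product of $\Psi(m)$ and $\Psi(m')$ in $L^2(\pi^{-1}e^{-uk^2}dk)$, where $\Psi(m)$ is the function $k\mapsto\psi_k(m)$.

We first bound $\zeta_k$ from above on $[-2\sqrt u,0]$. It satisfies $\zeta_k''=(\mathcal V-k^2)\zeta_k$. By \eqref{eq:V}, the energy $\mathcal E=|\zeta_k'|^2+(k^2+\sqrt u)|\zeta_k|^2$ therefore obeys
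\[
|\mathcal E'|\leq2(\mathcal V+\sqrt u)\,|\zeta_k|\,|\zeta_k'|\leq Cu^{1/4}\mathcal E.
\]
Also $\mathcal E(0)\leq C(k^2+\sqrt u)$. By Gronwall's lemma, there is an absolute constant $C_0>0$ such that, with $\Lambda=e^{C_0u^{3/4}}$,
\begin{equation}\label{eq:growth}
|\zeta_k|+|\zeta_k'|\leq(1+|k|)\Lambda\quad\mbox{on }[-2\sqrt u,0].
\end{equation}
In particular, $\Psi$ is $\Lambda$-Lipschitz on this interval when $u$ is large.

For a lower bound we use the Wronskian $\psi_k'\xi_k-\psi_k\xi_k'$. It is constant, and its limit at $+\infty$ is $-k$ by Lemma \ref{lem:march} ii). Hence the function
\[
y(m)=\psi_k(m)\xi_k(m_*)-\psi_k(m_*)\xi_k(m)
\]
solves $y''=(\mathcal V-k^2)y$ with $y(m_*)=0$ and $y'(m_*)=-k$. For $|k|\leq1$ we have $|\mathcal V-k^2|\leq C\sqrt u$ on $[m_*,m_*+1/u]$, so $|y(m_*+1/u)|\geq|k|/(2u)$ for large $u$. Together with \eqref{eq:growth}, this gives
\[
|\psi_k(m_*)|+|\psi_k(m_*+1/u)|\geq\frac{|k|}{4u\Lambda},\qquad|k|\leq1.
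\]
It follows that $\|\Psi(m_0)\|\geq cu^{-7/4}\Lambda^{-1}\geq\Lambda^{-2}$ for some $m_0\in\{m_*,m_*+1/u\}$.

Take $I=[m_0,m_0+\Lambda^{-3}/8]$. For $m\in I$ we have $\|\Psi(m)-\Psi(m_0)\|\leq\|\Psi(m_0)\|/8$. So $J^+\geq\|\Psi(m_0)\|^2/2\geq\Lambda^{-4}/2$ on $I\times I$.
\end{proof}

We can now complete the proof of Proposition \ref{prop:lower}. Let $I$ be as in Lemma~\ref{lem:Jp}, and denote its length by $3\ell$. By Lemmas \ref{lem:Jm} and \ref{lem:Jp}, on $I\times I$,
\[
J^+J^-\geq\eta:=\exp\Big(-\frac43u^3+4\sqrt2\,u^{3/2}-Cu^{3/4}\Big).
\]
If $m_1,m'_1$ lie in the first third of $I$ and $m_2,m'_2$ in the last third, the right hand side of \eqref{eq:rect} is at least $\ell^2\eta$. Averaging over these four points yields $\int_I\int_I|\Theta|\geq\ell^4\eta$. By \eqref{eq:lowtail}, $F\geq\exp(-\frac{2\sqrt2}{3}u^{3/2}-Cu^{3/4})$ on $I$. Since $\Delta_u\geq0$, Lemma \ref{lem:trace} gives
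\[
\int_I\int_I\Delta_u\geq\exp\Big(-\frac{4\sqrt2}{3}u^{3/2}-Cu^{3/4}\Big)\big(\ell^4\eta-e^{-2u^3}\big)\geq e^{-Cu^{3/4}}\rho(u),
\]
as required.\qed

\subsection{Proof of Theorems \ref{theo1}, \ref{theo2}, \ref{theo3} and Corollary \ref{cor1}}

\begin{proof}[Proof of Theorem \ref{theo1}]
The lower bound follows from Proposition \ref{prop:lower}, because $\alpha(\cA(0),\cA(u))\geq\sup\Delta_u$.

For the upper bound, fix finite sets $\Gamma_-\subset(-\infty,0]$ and $\Gamma_+\subset[x,+\infty)$. Let $X_0=0$ and $Y_0=0$. For $1\leq i\leq N$, let
\[
X_i=(H_-^{i\delta}(y))_{y\in\Gamma_-},\qquad Y_i=(H_+^{i\delta}(y))_{y\in\Gamma_+},
\]
and let $X_{N+1}=(H(y))_{y\in\Gamma_-}$ and $Y_{N+1}=(H(y))_{y\in\Gamma_+}$. If $i+j\leq N$, then $X_i$ and $Y_j$ depend on the restrictions of $\Phi$ to disjoint half-planes, so they are independent. By Lemma \ref{lem:loc}, for $1\leq i,j\leq N+1$,
\[
\{X_i\neq X_{i-1}\}\subset U_a,\qquad\{Y_j\neq Y_{j-1}\}\subset V_b,
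\]
where $a=(i-1)\delta$ and $b=(j-1)\delta$. If $i+j>N$, then $a+b\geq x-\delta$. In this case $\oP[U_a\cap V_b]\leq x^C\rho(u)$ by \eqref{eq:two}, and $\oP[U_a]\,\oP[V_b]\leq x^C\rho(u)$ by \eqref{eq:one}. Lemma \ref{lem:tele} gives
\[
\limsup_{n\to\infty}\beta(X_{N+1},Y_{N+1})\leq u^C\rho(u),
\]
and this bound does not depend on $\Gamma_-$ or $\Gamma_+$.

The total variation distance is lower semicontinuous under weak convergence. By \eqref{eq:png}, the same bound therefore holds for the restrictions of $\cA$ to any finite subsets of $(-\infty,0]$ and $[u,+\infty)$. Finally, $\beta(u)$ is the supremum over such finite subsets, since the cylinder sets form an algebra that generates the product $\sigma$-field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Hoeffding's identity reads
\[
\Cov[\cA(0),\cA(u)]=\int_\bbR\int_\bbR\Delta_u(m,m')\,dm\,dm'.
\]
Since $\Delta_u\geq0$, the lower bound follows from Proposition \ref{prop:lower}. For the upper bound, note that $\Delta_u\leq\alpha(u)$. Also, $\Delta_u(m,m')$ is bounded by each of $F(m)$, $1-F(m)$, $F(m')$ and $1-F(m')$, hence by $Ce^{-\max(|m|,|m'|)}$. We use the first bound on $[-u^4,u^4]^2$ and the second one elsewhere. The covariance is then at most $4u^8\alpha(u)+Ce^{-u^4/2}$, and Theorem \ref{theo1} concludes the proof.
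\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
The upper bound is \eqref{eq:meet}. For the lower bound, let $E=\{H(0)>2^{1/3}m\}$ and $E'=\{H(x)>2^{1/3}m'\}$. Outside $M$ the geodesics are disjoint, so $(E\cap E')\setminus M\subset E\circ E'$. By the BK inequality,
\[
\bbP[M]\geq\bbP[E\cap E']-\bbP[E]\,\bbP[E'].
\]
By \eqref{eq:png} and the continuity of $F$, the right hand side tends to $\Delta_u(m,m')$. We take the supremum over $m,m'$ and apply Proposition \ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $d=\max_{i,j}|t_i-t_j|$. The sequence $(Z_k)$ is stationary, and its strong mixing coefficient at lag $k>d$ is at most $\alpha(k-d)$. By Theorem \ref{theo1}, the result recalled in Appendix \ref{sec:clt} applies.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Last passage times and Tracy--Widom distributions}\label{sec:known}

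Let $p'-p=(X,T)$ with $T>0$ and $|X|<n^{1/3}T$. The largest number of Poisson points on a path from $p$ to $p'$ has the law of $\mathcal L(\theta)$, the length of the longest increasing subsequence of a uniform permutation whose size is Poisson with mean $\theta=n^2T^2-n^{4/3}X^2$. Baik, Deift and Johansson \cite{BDJ99} proved that
\begin{equation}\label{eq:bdj}
\theta^{-1/6}\big(\mathcal L(\theta)-2\sqrt\theta\big)\Longrightarrow\chi\quad\mbox{as }\theta\to\infty,
\end{equation}
where $\chi$ has the continuous distribution function $F_2$, and $F_2(0)<1$. Uniformly for $(X,T)$ in compact subsets of $\bbR\times(0,\infty)$,
\begin{equation}\label{eq:theta}
2\sqrt\theta=2nT-n^{1/3}X^2/T+O(n^{-1/3}).
\end{equation}
Consequently,
\begin{equation}\label{eq:ptp}
G(p,p')\Longrightarrow T^{1/3}\chi-X^2/T\quad\mbox{as }n\to\infty.
\end{equation}

We use the following tail estimates, see Baik, Buckingham and DiFranco \cite{BBD08}. For $s\geq0$,
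\begin{equation}\label{eq:uptail}
1-F_2(s)\leq Ce^{-\frac43s^{3/2}},\qquad1-F_1(s)\leq Ce^{-\frac23s^{3/2}},
\end{equation}
and, as $s\to+\infty$,
\begin{equation}\label{eq:lowtail}
\log F_1(-s)=-\frac{s^3}{24}-\frac{s^{3/2}}{3\sqrt2}+O(\log s).
\end{equation}

Tracy and Widom \cite{TW96} showed that
\[
\log F_1(s)=-\frac12\int_s^\infty\big(q(t)+(t-s)q(t)^2\big)\,dt,
\]
where $q$ is the solution of $q''=sq+2q^3$ with $q\sim\Ai$ at $+\infty$. Hence
\[
\mathcal V(m)=4\big(q(2m)^2-q'(2m)\big).
\]
By Hastings and McLeod \cite{HM80}, $q$ is positive and decreasing, and $q(s)\sim\sqrt{|s|/2}$ at $-\infty$. The equation then gives $q''=O(|s|^{3/2})$ at $-\infty$, and Taylor's formula with step $|s|^{-1/2}$ gives $q'=O(|s|)$. This proves \eqref{eq:V}.

\subsection{Correlation inequalities for Poisson processes}\label{sec:corr}

Let $\Phi$ be a Poisson process with finite diffuse intensity $\mu$. This covers our setting, since for fixed $n$ the events of Section 3 to which these inequalities are applied depend only on a bounded part of the plane. An event is increasing if it is preserved by adding points. Harris' inequality \cite[Chapter 20]{LP17} states that two increasing events are nonnegatively correlated. Equivalently, $\bbP[A\cap D]\leq\bbP[A]\,\bbP[D]$ when $A$ is increasing and $D$ is decreasing.

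For increasing events $A_1,\ldots,A_k$, we denote by $A_1\circ\cdots\circ A_k$ the event that $\Phi$ contains pairwise disjoint subconfigurations belonging to $A_1,\ldots,A_k$ respectively. This event is increasing. The van den Berg--Kesten (BK) inequality, see \cite{vdB96}, states that
\[
\bbP[A_1\circ\cdots\circ A_k]\leq\bbP[A_1]\cdots\bbP[A_k].
\]
We recall a proof of this form of the inequality. By induction it suffices to take $k=2$. For $\theta\in[0,1]$, let $\Phi_0,\Phi_1,\Phi_2$ be independent Poisson processes with intensities $(1-\theta)\mu$, $\theta\mu$ and $\theta\mu$. Let $E$ be the event that $\Phi_0$ can be split into two parts $\Psi_1,\Psi_2$ with $\Psi_i\cup\Phi_i\in A_i$. Its probability is $\bbP[A_1\circ A_2]$ at $\theta=0$ and $\bbP[A_1]\,\bbP[A_2]$ at $\theta=1$. Let $\pi_i(z)$ be the probability that $E$ fails but occurs once $z$ is added to $\Phi_i$. By the perturbation formula \cite[Chapter 19]{LP17},
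\[
\frac{d}{d\theta}\bbP[E]=\int(\pi_1+\pi_2-\pi_0)\,d\mu.
\]
This is nonnegative: if adding $z$ to $\Phi_0$ makes $E$ occur, then so does adding it to one of $\Phi_1$ and $\Phi_2$.

\subsection{Proof of Lemma \ref{lem:march}}\label{sec:march}

After a translation, $K_m$ is the operator with kernel $\Ai(2m+s+s')$ on $L^2(0,\infty)$. It is a smooth function of $m$ in trace norm, and it tends to $0$ with all its derivatives as $m\to+\infty$. So $m\mapsto\kappa(m,m+\cdot)$ is smooth in $L^2(0,\infty)$. The equation
\begin{equation}\label{eq:march}
\kappa(m,s)=\Ai(m+s)+\int_m^\infty\Ai(s+t)\,\kappa(m,t)\,dt
\end{equation}
then shows that $\kappa$ is smooth. It also shows that $\kappa$ and each of its partial derivatives are $O(e^{-m-s})$, uniformly for $s\geq m$ and $m$ bounded from below. This justifies the computations that follow.

For i), extend $R_mg$ to a continuous function $g_m$ on $\bbR$ by
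\[
g_m(s)=g(s)+\int_m^\infty\Ai(s+t)\,g_m(t)\,dt.
\]
Since $R_m$ is symmetric, $g_m(m)=\nu_m(g)$. Differentiating in $m$ gives $(\mathrm{Id}-K_m)\partial_mg_m=-\nu_m(g)\Ai(m+\cdot)$, that is, $\partial_mg_m=-\nu_m(g)\kappa(m,\cdot)$. Hence
\[
\frac{d}{dm}\int_m^\infty fg_m=-f(m)\nu_m(g)-\nu_m(g)\int_m^\infty f(s)\kappa(m,s)\,ds=-\nu_m(f)\nu_m(g).
\]

For ii), put $d(m)=\kappa(m,m)$. This is the value at $(m,m)$ of the kernel of $R_mK_m$, so $d=(\log F)'$ by the usual formula for the derivative of a Fredholm determinant with respect to an endpoint. Differentiate \eqref{eq:march} twice in $m$. Separately, differentiate it twice in $s$ and integrate by parts twice. With the Airy functions evaluated at $m+s$, the results are
\begin{align*}
(\mathrm{Id}-K_m)\,\partial_m^2\kappa&=\Ai''-d\Ai'-\big(d'+(\partial_m\kappa)(m,m)\big)\Ai,\\
(\mathrm{Id}-K_m)\,\partial_s^2\kappa&=\Ai''-d\Ai'+(\partial_s\kappa)(m,m)\Ai.
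\end{align*}
Subtracting, we find $\partial_m^2\kappa-\partial_s^2\kappa=-2d'\kappa=\mathcal V\kappa$. The same two operations applied to $\varphi_\lambda(m)=e^{-\lambda m}+\int_m^\infty\kappa(m,s)e^{-\lambda s}ds$ give
\[
\varphi_\lambda''-\lambda^2\varphi_\lambda=-2d'e^{-\lambda m}+\int_m^\infty(\partial_m^2\kappa-\partial_s^2\kappa)(m,s)\,e^{-\lambda s}\,ds=\mathcal V\varphi_\lambda.
\]
The remaining claims follow from $j_\lambda(m)=1+\int_0^\infty\kappa(m,m+t)e^{-\lambda t}dt$ and the decay of $\kappa$ and its derivatives.\qed

\subsection{Ibragimov's central limit theorem}\label{sec:clt}

Let $(Z_k)_{k\in\bbZ}$ be a stationary real sequence with strong mixing coefficients $\alpha_k$. Suppose that $\bbE|Z_0|^{2+\varepsilon}<\infty$ and $\sum_{k\geq1}\alpha_k^{\varepsilon/(2+\varepsilon)}<\infty$ for some $\varepsilon>0$. Ibragimov \cite{I62} proved that $\sigma^2=\sum_k\Cov[Z_0,Z_k]$ then converges absolutely, and that $N^{-1/2}\sum_{k=1}^N(Z_k-\bbE Z_0)$ converges in law to $\cN(0,\sigma^2)$. When $\sigma^2=0$, the limit is the constant $0$.

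\end{document}
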